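\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\gea}{\gtrapprox}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\av}{avg}

\begin{document}

\title[Strichartz Estimates for Measures of Lower Dimension]{Strichartz Estimates for Measure-Valued Potentials of Dimension Greater than $n-1-\frac1{n-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

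\begin{abstract}
We prove local decay and all Strichartz estimates, including the endpoint, for $H=-\Delta+\mu$ in $\R^n$, $n\ge3$. Here $\mu$ is a compactly supported signed measure of dimension $\alpha>n-(1+\frac1{n-2})$. Embedded eigenvalues are allowed, and no spectral assumption is made when $n\ge6$. The main step is a weighted Fourier restriction estimate that improves the one of Du and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

The free Schr\"odinger evolution in $\R^n$, $n\ge3$, satisfies the Strichartz inequalities
\begin{equation}\label{eq:free}
\|e^{it\Delta}f\|_{L^p_tL^q_x}\les\|f\|_2,\qquad \frac2p+\frac nq=\frac n2,\quad 2\le p\le\infty,
\end{equation}
see \cite{KT}. Rodnianski and Schlag \cite{RS} transferred the cases $p>2$ to $-\Delta+V$ by way of Kato's smoothing theory \cite{Ka}. The endpoint for critically singular functions $V$ is studied in \cite{BM}. We are concerned with potentials that need not be functions.

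A compactly supported signed measure $\mu$ has \emph{dimension} $\alpha$ if $|\mu|(B(x,r))\le C_\mu r^\alpha$ for every ball. We write $L^2(\mu)$ for $L^2(|\mu|)$. When $\alpha>n-2$, the operator $H=-\Delta+\mu$ is defined by its quadratic form. Let $P_{ac}$ be the projection onto its absolutely continuous subspace. We call zero \emph{regular} if $\psi+(-\Delta)^{-1}\mu\psi=0$ has no nonzero solution in $\dot H^1$, that is, if zero is neither an eigenvalue nor a resonance.

Goldberg \cite{Go} proved dispersive estimates in $\R^3$ for $\alpha>\frac32$. Erdo\u{g}an, Goldberg and Green \cite{EGG} proved local decay and the Strichartz estimates with $p>2$ for $\alpha>n-(1+\frac1{n-1})$. They assume that zero is regular and that there are no positive eigenvalues. We lower the dimension, reach the endpoint, and remove most of the spectral assumptions.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $\mu$ be a compactly supported signed measure on $\R^n$ of dimension
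\[
\alpha>n-\Big(1+\frac1{n-2}\Big).
\]
If $n\le5$, assume that zero is regular. Then for all $f\in L^2(\R^n)$ and all pairs $(p,q)$ in \eqref{eq:free}, including $p=2$,
\begin{align}
\|e^{it\Delta}f\|_{L^2_tL^2(\mu)}&\les\|f\|_2,\label{eq:freedecay}\\
\|e^{-itH}P_{ac}f\|_{L^2_tL^2(\mu)}&\les\|f\|_2,\label{eq:decay}\\
\|e^{-itH}P_{ac}f\|_{L^p_tL^q_x}&\les\|f\|_2.\label{eq:Str}
\end{align}
\end{theorem}

In $\R^3$ the condition reads $\alpha>1$. This is the full range, since $H^1$ functions have no trace on a line segment. For $n\le5$ the assumption at zero cannot be dropped, see Remark~\ref{rmk:zero}.

The local decay bounds come from estimates for the limiting resolvents $R_0^\pm$ of $-\Delta$ and $R_\mu^\pm$ of $H$.

\begin{theorem}\label{thm:res}
Under the hypotheses of Theorem~\ref{thm:main} there is $\eps>0$ such that
\[
\|R_0^\pm(\lambda^2)\mu\|_{L^2(\mu)\to L^2(\mu)}\les\langle\lambda\rangle^{-\eps},\qquad
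\|(R_\mu^+(\lambda^2)-R_\mu^-(\lambda^2))\mu\|_{L^2(\mu)\to L^2(\mu)}\les1 .
\]
The first bound holds for all $\lambda>0$, and the second outside a finite set.
\end{theorem}

The restriction on $\alpha$ arises at high energy. Let $\Sigma\subset\R^n$ be a compact smooth hypersurface with definite second fundamental form, and let $Ef$ be the Fourier extension of $f\in L^2(\Sigma)$. Consider the inequality
\begin{equation}\label{eq:restr}
\int|Ef(Rx)|^2\,d|\mu|(x)\les C_\mu R^{-\beta}\|f\|_2^2,\qquad R\ge1,
\end{equation}
for $\alpha$-dimensional measures in the unit ball. We need it on the sphere with some $\beta>n-2$. The threshold in \cite{EGG} comes from the range $\beta<\alpha-1+\frac{n-\alpha}n$ of Du and Zhang \cite{DZ}. Most of this paper is devoted to the following improvement.

\begin{theorem}\label{thm:restr}
Let $\kappa=n-\alpha$. If $n\ge4$ and $1\le\kappa\le2$, then \eqref{eq:restr} holds whenever
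\[
\beta<\alpha-1+\min\Big\{\frac{2\kappa-1}n,\frac\kappa{n-1}\Big\}.
\]
If $n=3$ and $1<\kappa<2$, it holds for some $\beta>1$.
\end{theorem}

For the paraboloid, the examples of Du \cite[Theorem 1.2]{Du} show that this exponent is sharp when $n\ge5$, and when $n=4$ and $\kappa\le\frac32$. The sharp exponent for the paraboloid in $\R^3$ was found recently by Zhao and Zhao \cite{ZZ}.

We do not determine the optimal threshold in Theorem~\ref{thm:main} for $n\ge4$. Du's examples on the paraboloid show that no proof of \eqref{eq:restr} using only positive curvature can lower it. On the sphere, \cite[Theorem 1.1]{Du} shows that \eqref{eq:restr} with $\beta=n-2$, which is the uniform version of \eqref{eq:freedecay}, fails for $n\ge5$ and $\alpha<n-(1+\frac1{n-3})$. The interval in between remains open.

Bounded energies are treated in Section~\ref{sec:low}. Section~\ref{sec:dec} proves a decoupling inequality by the method of Bourgain and Demeter \cite{BD}. In Section~\ref{sec:chain} we turn a counterexample to Theorem~\ref{thm:restr} into a random chain of wave packets and record its entropy at every scale. Paths of wave packets, orthogonality at fixed times and projection estimates are also the ingredients of \cite{ZZ}. Section~\ref{sec:proj} derives local constraints on the entropy, one of which rests on the Furstenberg set theorem of Ren and Wang \cite{RW}. Section~\ref{sec:scales} shows that the constraints are incompatible. The high energy bounds and the proofs of Theorems~\ref{thm:main} and~\ref{thm:res} are in Section~\ref{sec:high}.

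\section{Self-adjointness and low energy estimates}\label{sec:low}

Let $\alpha>n-2$. We use three facts from \cite[Section 2]{EGG}. The trace map $\Gamma:\dot H^1\to L^2(\mu)$ is compact. The operator $H$ is self-adjoint with form domain $H^1$. Finally,
\begin{equation}\label{eq:Kato}
\sup_y\int_{|x-y|<r}|x-y|^{2-n}\,d|\mu|(x)\les r^{\alpha-n+2}.
\end{equation}
Write $d\mu=S\,d|\mu|$ with $S=\pm1$, so that $H=-\Delta+\Gamma^*S\Gamma$. Define operators on $L^2(\mu)$ by
\[
M(\lambda)=\Gamma R_0^+(\lambda^2)\Gamma^*,\qquad B(\lambda)=S+M(\lambda).
\]
The kernel of $M(\lambda)$ is given by a Hankel function. It is $O(|x-y|^{2-n})$ on the support of $\mu$, locally uniformly in $\lambda$. By \eqref{eq:Kato} and Schur's test, $M(\lambda)$ is compact, is continuous at $\lambda=0$, and extends analytically to $\operatorname{Re}\lambda>0$. Also $\|\im M(\lambda)\|\les\lambda^{n-2}$ for $\lambda>0$. Wherever $B(\lambda)$ is invertible, the resolvent identity gives
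\begin{equation}\label{eq:N}
N(\lambda):=\Gamma R_\mu^+(\lambda^2)\Gamma^*=S-SB^{-1}S,\qquad \im N=SB^{-1}(\im M)(B^{-1})^*S .
\end{equation}
If $\mathsf E$ is the spectral measure of $H$, then $\pi^{-1}\im N(\lambda)$ is the density at energy $\lambda^2$ of the absolutely continuous part of $\Gamma\mathsf E\Gamma^*$.

\begin{lemma}\label{lem:low}
Let $\alpha>n-2$, and if $n\le5$ let zero be regular. For each $\lambda_0<\infty$, the operator $B(\lambda)$ is invertible for all but finitely many $\lambda\in(0,\lambda_0]$, and $\im N(\lambda)$ is bounded on the remaining set.
\end{lemma}

\begin{proof}
Since $H$ has no nonreal eigenvalues, $B(\lambda)$ is invertible in the open first quadrant. By the analytic Fredholm theorem, $B^{-1}$ is meromorphic in $\operatorname{Re}\lambda>0$. Hence $\im N(\lambda)$ is the restriction to the positive axis of a meromorphic function. Its matrix elements are locally integrable, being densities of locally finite measures. So it has no positive poles.

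It remains to consider small $\lambda$. If zero is regular, then $B(0)$ is invertible and we are done. If $n\ge6$, expanding the kernel gives
\[
B(\lambda)=B(0)+\lambda^2\Gamma\Delta^{-2}\Gamma^*+o(\lambda^2).
\]
The operator $B(0)$ is self-adjoint and Fredholm. On its finite-dimensional kernel, the form $\langle\Gamma\Delta^{-2}\Gamma^*g,g\rangle=\|\Delta^{-1}\Gamma^*g\|_2^2$ is positive definite. Taking the Schur complement, $\|B(\lambda)^{-1}\|\les\lambda^{-2}$ for small $\lambda>0$, as in Jensen's expansions \cite{Je}. Thus $\|\im N(\lambda)\|\les\lambda^{n-6}$.
\end{proof}

\begin{rmk}\label{rmk:zero}
Let $\mu$ be a negative multiple of surface measure on the unit sphere. The constant function is an eigenfunction of $M(\lambda)$. Choose the multiple so that its eigenvalue $m(\lambda)$ has $m(0)=1$. Then $\im m\sim\lambda^{n-2}$, while $|m-1|$ is $O(\lambda)$, $O(\lambda^2|\log\lambda|)$, $O(\lambda^2)$ for $n=3,4,5$. By \eqref{eq:N}, $\im N$ is unbounded near zero. So \eqref{eq:decay} fails, by \cite{Ka}.
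\end{rmk}

\section{Decoupling near a union of planes}\label{sec:dec}

Planes are affine. A dyadic cube of side $1/r$ in $[0,1]^{n-1}$ is \emph{near} a plane if its distance to the plane is at most $1/r$. A plane near a cube is near all ancestors of that cube.

\begin{prop}\label{prop:dec}
Let $0\le k\le n-1$, $u>0$, $ku\le2$ and $p=2+2u$. Consider at most $M$ dyadic cubes $\theta$ of side $1/K$, each near one of $N$ given $k$-planes. Suppose $\widehat F_\theta$ is supported where $\xi\in\theta$ and $|\xi_n-|\xi|^2|\le K^{-2}$. Then
\begin{equation}\label{eq:dec}
\Big\|\sum F_\theta\Big\|_p^p\les_\eps K^\eps(MN)^u\sum\|F_\theta\|_p^p .
\end{equation}
\end{prop}

The case $N=1$ follows from \cite{BD}. What matters for us is the power of $N$. As usual, \eqref{eq:dec} persists if the Fourier supports and the meaning of ``near'' are enlarged by constant factors, and it localizes with weights to balls of radius $K^2$.

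We use \cite[Theorem 1.2]{BBFL}, rescaled as follows. Suppose linear surjections $L_i$ and exponents $p_i$ satisfy $\int\prod(f_i\circ L_i)^{p_i}\les\prod(\int f_i)^{p_i}$ for all $f_i\ge0$. Let $g_i$ be a nonnegative combination of indicators of $r$-neighborhoods of planes whose directions are sufficiently close to $\ker L_i$. Then for balls $B$ of radius $r^2$,
\begin{equation}\label{eq:BL}
\av_B\prod g_i^{p_i}\les_\eps r^\eps\prod\big(\av_{2B}g_i\big)^{p_i}.
\end{equation}

\begin{proof}
For $k=0$ there are $O(\min(M,N))$ cubes, and we interpolate between $L^2$ and $L^\infty$. Let $k\ge1$ and assume the result for $k-1$. We may suppose that all planes are within angle $1/100$ of a fixed one. Let $D(K)$ be the best constant that can replace $K^\eps$, and suppose that $\eta=\limsup\log D(K)/\log K$ is positive. Normalize $M^u\sum\|F_\theta\|_p^p=1$.

For a cube $q$ of side $1/r$, let $F_q=\sum_{\theta\subset q}F_\theta$. Let $M_q$ count the terms of this sum, and let $N_q$ count the planes near $q$. Parabolic rescaling gives
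\begin{equation}\label{eq:rescale}
\|F_q\|_p^p\les D(K/r)(M_qN_q)^u\sum_{\theta\subset q}\|F_\theta\|_p^p .
\end{equation}
We also use greedy covering: if each of $m$ cubes is near at least $N'$ out of $N$ planes, then $O((N/N')\log 2m)$ of the planes suffice to have one near every cube.

\emph{Reduction to a multilinear estimate.} This is the argument of Bourgain and Guth \cite{BG}, applied plane by plane. Fix a large $K_0$. Sort the cubes $q$ of side $1/K_0$ into $O(\log^2K_0)$ classes by the dyadic sizes $M'$ and $N'$ of $\max(M_q,MK_0^{-n})$ and $\max(N_q,NK_0^{-n})$. One class has $O(M/M')$ cubes, covered by $O((N/N')\log K_0)$ of the planes. Let $F$ be the sum over this class. On a ball $B$ of radius $K_0^2$, call $q$ significant if $\|F_q\|_{L^p(B)}\ge K_0^{-n}\|F\|_{L^p(B)}$.

Suppose that, for each covering plane, the significant cubes near it lie within $C/K_0$ of a $(k-1)$-plane. We then apply the induction hypothesis on $B$. After summing over such balls and using \eqref{eq:rescale}, the contribution is $O_\eps(K_0^\eps D(K/K_0)N^u)$.

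Otherwise there are significant cubes $q_0,\dots,q_k$ near one plane which form a simplex of width $\gtrsim C/K_0$. If $C$ is large, any points $\xi_i\in q_i$ span a $k$-plane within angle $1/100$ of that plane. On such a ball,
\[
\|F\|_{L^p(B)}^p\les_{K_0}\prod_{i=0}^k\|F_{q_i}\|_{L^p(B)}^{p/(k+1)}.
\]
It suffices to bound the sum of these products over $B$ by $O_{K_0}(K^{\eta'}N^u)$ with some $\eta'<\eta$. Indeed, for large $K_0$ the resulting recursion then contradicts the definition of $\eta$.

\emph{The Brascamp--Lieb datum.} Split each $F_{q_i}$ into $O_{K_0}(1)$ pieces. In each piece, the cubes are very close to a point $\xi_i$, and the planes used are very nearly parallel to a subspace $W_i$. Fix one piece for each $i$, and put
\[
L_ix=x'+2x_n\xi_i,\qquad L_i'=P_{W_i}L_i .
\]
Give each $L_i$ the exponent $\frac1{k+1}$ and each $L_i'$ the exponent $\frac1{k(k+1)}$. Let $V$ be the span of the kernels of the $L_i$. Then $P_{W_i}$ is injective on $L_iV$. Apply the Loomis--Whitney inequality on each coset of $V$, then H\"older's inequality on $L_iV$, and then H\"older's inequality across cosets. This shows that the datum has a finite constant. These data form a compact family, so \eqref{eq:BL} applies if the pieces are small enough. By H\"older's inequality, \eqref{eq:BL} remains true when the exponents of the $L_i'$ are lowered to $\frac u{2(k+1)}$.

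\emph{Iteration.} Fix $m$ and consider the scales $r=K^{2^{-j}}$, $0\le j\le m$, which we may take to be dyadic. In the rest of this proof $\lea$ allows a factor $K^\eps$. After a logarithmic loss, we may assume that in the $i$th piece all cubes of side $1/r$ have $M_q\sim M_{i,r}$ and $N_q\sim N_{i,r}$. With $w_r$ an $L^1$-normalized weight at scale $r$, and with sums over these cubes, set
\[
g_{i,r}=\sum_q|F_q|^2*w_r,\qquad I_r=\int\prod_i\big(g_{i,r}^{1+u}N_{i,r}^{-u}\big)^{1/(k+1)} .
\]
Then $I_K\les1$, and the sum to be estimated is at most $Cr^CN^uI_r$.

Let $r^2\le K$. By greedy covering, the subcubes of side $r^{-2}$ of one $q$ can be assigned to $\lea N_{i,r}/N_{i,r^2}$ planes $W$. Write $F_q=\sum_WF_{q,W}$ accordingly, and put
\[
\tilde g_i=\sum_{q,W}|F_{q,W}|^2*w_r,\qquad \gamma_i=(M/M_{i,r})^{u/2}\sum_q|F_q|^{2+u}*w_r .
\]
Then
\[
g_{i,r}^{1+u}=g_{i,r}^{1+u/2}g_{i,r}^{u/2}\lea\gamma_i\,\big(\tilde g_iN_{i,r}/N_{i,r^2}\big)^{u/2}.
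\]
The Fourier support of $F_{q,W}$ lies in a box with $k$ sides $O(1/r)$ and $n-k$ sides $O(r^{-2})$. So on an $r^2$-ball, $\tilde g_i$ is dominated by a combination of $r$-neighborhoods of planes nearly parallel to $\ker L_i'$, with average $O(\tilde g_i*w_{r^2})$. The same holds for $\gamma_i$ and $\ker L_i$. Therefore \eqref{eq:BL} lets us replace $\gamma_i$ and $\tilde g_i$ by their convolutions with $w_{r^2}$. Local orthogonality and the Cauchy--Schwarz inequality give
\[
\tilde g_i*w_{r^2}\les g_{i,r^2},\qquad
\gamma_i*w_{r^2}\les g_{i,r^2}^{1/2}\Big((M/M_{i,r})^u\sum_q|F_q|^p*w_{r^2}\Big)^{1/2}.
\]
By \eqref{eq:rescale}, the expression in large parentheses has integral $O(D(K/r)N_{i,r}^u)$. After H\"older's inequality the factors $N_{i,r}$ cancel, leaving
\[
I_r\lea I_{r^2}^{1/2}D(K/r)^{1/2}.
\]
After $m$ steps, $I_r\lea K^{\eta(1-(1+m/2)2^{-m})}$ for $r=K^{2^{-m}}$. Once $m$ is large, the gain outweighs the factor $r^C$.
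\end{proof}

\section{Chains of wave packets}\label{sec:chain}

Suppose that Theorem~\ref{thm:restr} is false. Then there is $\gamma\in(0,1)$ with
\begin{equation}\label{eq:gamma}
\gamma<\min\Big\{\frac{2\kappa-1}n,\frac\kappa{n-1}\Big\},\qquad\text{and }\gamma=\kappa-1\text{ if }n=3,
\end{equation}
such that \eqref{eq:restr} fails for every $\beta>\alpha-1+\gamma$. We work along a sequence $R\to\infty$ of counterexamples with $\|f\|_2=C_\mu=1$. We pass to subsequences freely, so that all exponents converge. The notation $X\lea Y$ means $X\le R^{o(1)}Y$.

A discrete random variable is \emph{uniform} if the probabilities of its values agree up to $R^{o(1)}$. Suppose we are given finitely many variables with $R^{O(1)}$ values each. After conditioning on an event of probability $\gea1$, every tuple of them is uniform. To see this, pigeonhole the probabilities, then repeatedly delete the values whose probability has dropped by a large power of $\log R$. We call this \emph{uniformizing}. It preserves upper bounds on probabilities and on numbers of values. By a diagonal argument, the number of variables may grow slowly with $R$.

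After a partition of unity and an affine change of variables,
\[
Ef(x)=\int e^{i(x'\cdot\xi+x_n\phi(\xi))}f(\xi)\,d\xi ,
\]
where $\phi''$ is definite and the velocity $\omega=-\nabla\phi(\xi)$ is a coordinate with values in $[0,1)^{n-1}$. Fix an integer $J$. We may assume $R=K^{2J}$ with $K$ dyadic. A \emph{cap} of level $j$ is a dyadic cube $\theta$ of velocities, with side $K^{-j}$ and corner $\omega_\theta$. Let $f_\theta$ be the corresponding part of $f$, and let
\[
\Lambda_\theta z=(K^jz'+K^{2j}z_n\omega_\theta,\,K^{2j}z_n).
\]
A \emph{packet} is a pair $T=(\theta,y)$ with $y\in\Lambda_\theta(c_0\mathbb Z^n)$, where $c_0$ is a small constant. Its amplitude is $a_T=Ef_\theta(y)$. The sampling theorem gives $Ef_\theta=\sum a_T\psi_T$. Here $\psi_T$ is a modulation of $\psi(\Lambda_\theta^{-1}(x-y))$, for a fixed Schwartz function $\psi$ with compact Fourier support.

Let $T=(\theta,y)$ have level $j$. It is a \emph{parent} of a packet $T'=(\theta',y')$ of level $j+1$ if $\theta'\subset\theta$ and $|\Lambda_{\theta'}^{-1}(y-y')|\le R^{o(1)}$. The $o(1)$ is chosen to decay so slowly that the tails of $\psi$ are negligible. The \emph{box} of $T'$ is the pair consisting of $\theta$ and the lattice $K^2$-cube containing $\Lambda_\theta^{-1}y'$.

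The counterexample provides a set $\cT_0$ of $N_0$ packets of level $0$, located in $B(0,CR)$, with $|a_T|\approx A_0$ and
\begin{equation}\label{eq:start}
A_0^2N_0\gea R^{1-\gamma},\qquad \#(\cT_0\cap B(x,r))\lea r^\alpha\quad(r\ge1).
\end{equation}
Indeed, sampling bounds $R^\alpha$ times the left side of \eqref{eq:restr} by $C\sum w(y)|Ef(y)|^2$, with weights $w\le1$ whose sum over any $r$-ball is $O(r^\alpha)$. Pigeonhole $w$ and $|Ef|$, and keep each $y$ independently with probability $w(y)$.

\begin{lemma}\label{lem:step}
Let $\cT_j$ consist of $N_j\le R^{O(1)}$ packets of level $j$ with $|a_T|\approx A_j\ge R^{-O(1)}$. There are a subset $\cT\subset\cT_j$, a set $\cT_{j+1}$ of $N_{j+1}$ packets of level $j+1$ with $|a_{T'}|\approx A_{j+1}$, and numbers $D,s$ with the properties below. Define $l$ and $g$ by
\[
K^{2l}=K^{n+1}\frac{A_{j+1}^2N_{j+1}}{A_j^2N_j},\qquad K^{g+s}=\frac{A_j^2}{A_{j+1}^2}.
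\]
Let $T'\in\cT_{j+1}$ be random, with probabilities $\lea1/N_{j+1}$. Let $Q$ be its box and $\theta'$ its cap. Let $T=(\theta,y)$ be a parent of $T'$ chosen uniformly in $\cT$.
\begin{enumerate}
\item[(a)] The probabilities of $T$ are $\lea1/N_j$.
\item[(b)] The variables $Q$ and $(Q,\theta')$ take $\lea D$ and $\lea DK^s$ values, with probabilities $\lea1/D$ and $\lea1/(DK^s)$.
\item[(c)] The probabilities of $(Q,y_n)$ are $\lea K^{2l-2}/D$.
\item[(d)] Let $j\ge2$ and $k\in\{0,n-3,n-2\}$. In each box, at most $R^{o(1)}K^{s-g+kl}$ of the caps $\theta'$ are near any given $k$-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{selection} consists of a set $\cT\subset\cT_j$ with $\#\cT\gea N_j$, and a set $\cW$ of packets with parents in $\cT_j$, such that
\[
\Big|\sum_{T'\in\cW,\ \theta'\subset\theta}a_{T'}\psi_{T'}(y)\Big|\gea A_j\qquad\text{for all }(\theta,y)\in\cT .
\]
Selections exist. If $\cW$ is divided into $R^{o(1)}$ classes, then one class forms a selection with a subset of $\cT$.

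Attach four counts to a selection: the packets in $\cW$, their boxes, their pairs (box, cap), and the edges joining them to parents in $\cT$. By a diagonal argument, choose a subsequence and a selection that minimize the exponent of the product of these counts. Call the counts $N'$, $D$, $DK^s$ and $E$. Every selection contained in this one has the same four counts, up to $R^{o(1)}$.

For each box and each $k$ in (d), list the caps of the box in batches. At each stage, remove the largest set of remaining caps that are near one $k$-plane. Now sort the packets of $\cW$ by the dyadic sizes of the following quantities: $|a_{T'}|$; the number of packets in the same box; the number with the same box and cap; the number of caps in the box; the number of parents; and the sizes $m_k$ of the batches containing the cap. Pass to one class.

Since the four counts are unchanged, each box now has $\lea N'/D$ packets and $\lea K^s$ caps. Each pair (box, cap) has $\lea N'/(DK^s)$ packets, and each packet has $\lea E/N'$ parents. In each box, the caps are covered by $\lea K^s/m_k$ planes of dimension $k$, and $O(m_k)$ of them are near any one $k$-plane.

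Delete from $\cT$ the packets with more than twice the average number of edges. This leaves a selection, so $\approx E$ edges remain. Let $\cT_{j+1}$ consist of the packets of $\cW$ with at least half the average number of parents. Then $N_{j+1}\approx N'$, and (a) and (b) follow.

For the other claims, use the coordinates $z=\Lambda_\theta^{-1}x$. Let $F_Q$ be the sum of $a_{T'}\psi_{T'}$ over the packets of $\cW$ in the box $Q$. Only $\lea1$ boxes contribute at any point. For fixed $z_n$, orthogonality gives
\[
\int|F_Q|^2\,dz'\lea K^{n-1}A_{j+1}^2N'/D .
\]
The function $F_Q$ is band-limited at unit scale. So the number of parents in $\cT$ with a given $(Q,y_n)$ is $\lea K^{n-1}(A_{j+1}/A_j)^2N'/D=R^{o(1)}K^{2l-2}N_j/D$. This proves (c).

The triangle inequality gives $A_j\lea K^sA_{j+1}$. Thus $g\le s$, which is (d) for $k=0$. For $j\ge2$, the rescaled surface is within $O(K^{-2})$ of a linear image of the paraboloid, and the rescaled velocity is within $O(K^{-2})$ of a linear function of frequency. For $k\ge1$, apply Proposition~\ref{prop:dec} with $u=2/k$ to each $F_Q$ and sum:
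\[
A_j^{2+2u}N_j\lea(K^{2s}/m_k)^uK^{n+1}A_{j+1}^{2+2u}N_{j+1}.
\]
This rearranges to $m_k\lea K^{s-g+kl}$.
\end{proof}

Apply the lemma for $0\le j<J$, obtaining $l_j,g_j,s_j$. Choose $T_J$ uniformly in $\cT_J$, and then successive random parents $T_{J-1},\dots,T_0$. Let $Q_j$ be the box of $T_{j+1}$. Let $x$ be the location of $T_0$, and let $\omega$ be the center of the cap of $T_J$.

For $0\le a,c\le1$ and $0\le b\le\frac12$ with $a\le b+c$, define the \emph{cell} $\cP(c,a,b)$ of $(x,\omega)$. It records the cap $\theta\ni\omega$ of side $R^{-b}$, the dyadic cube of side $R^c$ containing $x'-x_n\omega_\theta$, and the dyadic interval of length $R^a$ containing $x_n$. Parameters are rounded to multiples of $1/2J$. A cell meets only $O(1)$ cells with larger $c$, larger $a$ and smaller $b$.

Let $W(\rho)$ denote the $\rho$-neighborhood of $W$. To measure concentration of velocities, set
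\[
h_k(c,b)=\liminf_{\eps\to0}\,\liminf_{R\to\infty}\,\inf_{U,W}\frac{-\log\mathbb P\big(\omega\in W(R^{-b-\eps})\mid U\big)}{\eps\log R}.
\]
Here $U$ ranges over the values of $\cP(c,c+b,b)$, and $W$ over $k$-planes. In the next proposition $J$ tends to infinity slowly with $R$. For fixed $b$ these partitions are nested, so $h_k$ is nondecreasing in $c$.

\begin{prop}\label{prop:chain}
There is a sequence of random pairs $(x,\omega)$ for which all tuples of cells and caps are uniform, and $\cP(c,a,b)$ has entropy $(\cH(c,a,b)+o(1))\log R$ for a Lipschitz function $\cH$. There are bounded functions $l\ge0$, $g$ and $s$ such that, with $L(a)=\int_0^al$,
\begin{gather}
L(1)-L(a)\le\gamma(1-a),\qquad \cH(0,0,0)-\cH(c,c,0)\le\alpha c,\label{eq:terminal}\\
\tfrac d{db}\cH(b,2b,b)=g(b)+s(b)+2l(2b)-(n+1),\label{eq:diag}\\
1+\partial_a\cH\le l(a)\quad\text{and}\quad\partial_b\cH\ge s(b)\qquad\text{where }b<a/2<c.\label{eq:partials}
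\end{gather}
For almost every $b$, all $c\in(b,1-b)$ and $k\in\{0,n-3,n-2\}$,
\begin{equation}\label{eq:hk}
h_k(c,b)\ge g(b)-kl(2b).
\end{equation}
Finally, $\partial_a\cH$ is nonincreasing in $c$ and nondecreasing in $b$, and $\partial_b\cH$ is nondecreasing in $c$ and $a$.
\end{prop}

\begin{proof}
First keep $J$ fixed, and uniformize the cells, caps, packets and boxes. Put $b_j=j/2J$. The variables $T_j$, $Q_j$, $(Q_j,\theta_{j+1})$ and $(Q_j,(y_{T_j})_n)$ are equivalent, in that order, to
\[
\cP(b_j,2b_j,b_j),\quad \cP(b_{j+2},2b_{j+1},b_j),\quad \cP(b_{j+2},2b_{j+1},b_{j+1}),\quad \cP(b_{j+2},2b_j,b_j).
\]
Here equivalence means that each value of one is compatible with $\lea1$ values of the other. Increments of $\cH$ in $a$ and $b$ are conditional entropies of further digits of $x_n$ and $\omega$. Conditioning reduces entropy, which gives the monotonicity statements.

The identity $g_j+s_j+2l_j=n+1+\log_K(N_{j+1}/N_j)$ is the discrete form of \eqref{eq:diag}. Parts (b) and (c) of Lemma~\ref{lem:step}, with monotonicity, give the discrete form of \eqref{eq:partials}. Part (c) also shows $l_j\ge0$. If $l_j>n$, replace it by $n$ and redefine $g_j$ to keep the identity. Since $N_{j+1}\lea K^sN_j$, this makes $g_j$ negative, and the inequalities for that step become trivial.

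Let $b\le b_j<b+\eps$ with $\eps$ small, and let $U$ be the cell $\cP(c,c+b,b)$. The box $Q_j$ determines $U$ up to $\lea1$ choices. So, given $U$ and $Q_j$, the cap $\theta_{j+1}$ is uniform over $\approx K^{s_j}$ values. By (d), it is near $W$ with conditional probability $\lea K^{kl_j-g_j}$. Multiplying over $j$,
\[
\mathbb P\big(\omega\in W(R^{-b-\eps})\mid U\big)\lea K^{O(1)}\prod_{b\le b_j<b+\eps}K^{kl_j-g_j}.
\]

Conservation of the $L^2$ norm on slices $x_n=\mathrm{const}$ gives $A_J^2N_JR^{(n+1)/2}\lea R$. With \eqref{eq:start}, this shows $\sum l_j/J\le\gamma$. The ball condition in \eqref{eq:start} gives the second bound in \eqref{eq:terminal}.

Now let $J\to\infty$, choosing $R$ very large for each $J$. Take a uniform limit of the entropy functions, and weak limits of the step functions $l(2b)=l_j$, $g(b)=g_j$, $s(b)=s_j$ on $[b_j,b_{j+1})$. Then \eqref{eq:hk} holds at Lebesgue points, and $L(1)\le\gamma$. Let $a_*$ be the largest minimizer of $L(a)-\gamma a$ on $[0,1]$. It is positive. Replace $R$ by $R^{a_*}$ and discard the larger scales. This gives the first bound in \eqref{eq:terminal} and preserves the rest.
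\end{proof}

The points with $a=c+b$ lie on the boundary of the domain of $\cH$, so differentiability there needs an argument.

\begin{lemma}\label{lem:diff}
There are functions $t(c,a)$, $v(c,a)$ and $\sigma(c,b)$ such that, for almost every $0<b<c<1-b$ and $a=c+b$, the function $\cH$ is differentiable at $(c,a,b)$ relative to its domain, with gradient
\[
\big(-(n-1-t),\ -(1-v),\ \sigma\big).
\]
We have $0\le t\le n-1$, $0\le v\le l(a)$ and $\sigma\ge s(b)$. As functions of $c$, $v$ is nonincreasing and right-continuous, and $\sigma$ is nondecreasing.
\end{lemma}

\begin{proof}
For almost every $a$, the derivative $\partial_a\cH(c',a,b')$ exists at all rational $c',b'$ in the interior of the domain. Define
\[
v(c,a)=\sup\{1+\partial_a\cH(c',a,b'):\ c'>c,\ a-c'<b'<a-c,\ c',b'\in\mathbb Q\}.
\]
This is nonincreasing and right-continuous in $c$. Near $(c,a,a-c)$, monotonicity traps the increments of $\cH$ in the second variable between those at two rational pairs. One pair can be any pair in this supremum. The other can be taken from the supremum for a slightly smaller $c$. So these increments have asymptotic slope $v-1$ at every continuity point of $v(\cdot,a)$.

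The same argument applies in the third variable, with $\sigma(c,b)$ the infimum of $\partial_b\cH(c',a',b)$ over rational $c'>c$ and $c+b<a'<c'+b$. Rademacher's theorem for $\cH(c,c+b,b)$ supplies the remaining direction and defines $t$. The bounds follow from \eqref{eq:partials} and from counting cells.
\end{proof}

Thus $t$ and $v$ are the local codimensions of the set of points across and along a tube. The next lemma combines $t$ and $g$ into one function of one scale.

\begin{lemma}\label{lem:tau}
There is a bounded function $\tau\ge0$ on $[0,1]$ such that
\begin{equation}\label{eq:A}
\kappa c+\int_c^1v(c,a)\,da\le L(1)+\int_0^c\tau,\qquad \tfrac12\le c\le1 .
\end{equation}
Moreover $\tau(b)\le\max(g(b),0)$ for almost every $b<\frac12$, and $\tau(c)\le t(c,c+b)$ for almost every $0<b<c<1-b$.
\end{lemma}

\begin{proof}
Put $d(c)=nc+\cH(c,c,0)-\cH(0,0,0)$, so that $d(c)\ge\kappa c$. For almost every $c$, integrating Lemma~\ref{lem:diff} in $b$ gives
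\begin{equation}\label{eq:dtilde}
d(c)+\int_c^{c+b}v(c,a)\,da=nc+b+\cH(c,c+b,b)-\cH(0,0,0)-\int_0^b\sigma(c,b')\,db'.
\end{equation}
Let $a_c=\min(2c,1)$ and
\[
\Phi(c)=d(c)+\int_c^{a_c}v(c,a)\,da-L(a_c).
\]
We estimate increments of $\Phi$ between points $c_1<c_2$ of a set of full measure.

For $c\le\frac12$, \eqref{eq:diag} and \eqref{eq:dtilde} give $\Phi(c)=\int_0^c(g(b)+s(b)-\sigma(c,b))\,db$. Since $\sigma\ge s$ and $\sigma$ increases with $c$, the increment is at most $\int_{c_1}^{c_2}g$.

Next fix a generic $b$, and let $c_1<c_2$ be close together in $(b,1-b)$. The function $\Phi(c)$ is the expression \eqref{eq:dtilde}, minus $L(c+b)$, minus
\[
I(c)=\int_{c+b}^{a_c}\big(l(a)-v(c,a)\big)\,da .
\]
The increment of \eqref{eq:dtilde} is at most $\int_{c_1}^{c_2}(t+v)(c,c+b)\,dc$. The integrand of $I$ is nonnegative and increases with $c$. Hence
\[
I(c_1)-I(c_2)\le\int_{c_1}^{c_2}\big(l(c+b)-v(c,c+b)\big)\,dc .
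\]
Altogether the increment of $\Phi$ is at most $\int_{c_1}^{c_2}t(c,c+b)\,dc$.

It follows that $\Phi(c)-Cc$ is essentially nonincreasing, and $\Phi(0+)=0$. So $\Phi(c)\le\int_0^c\Phi'$ almost everywhere. Take $\tau=\max(\Phi',0)$. Right-continuity of $v$ extends \eqref{eq:A} to all $c<1$, and $c=1$ follows in the limit.
\end{proof}

\section{Projection estimates}\label{sec:proj}

\begin{prop}\label{prop:proj}
At a point of differentiability as in Lemma~\ref{lem:diff}, write $h_k=h_k(c,b)$.
\begin{enumerate}
\item[(i)] If $v<1$, then $t\le n-1-h_0$.
\item[(ii)] If $v<1$ and $h_0>n-2$, then $t\le v$.
\item[(iii)] If $t>1$, then $h_{n-2}\ge h_{n-3}-v$.
\item[(iv)] If $h_{n-2}>0$ and $v<\min(1,h_{n-3})$, then $t\le(n-2)v$.
\end{enumerate}
\end{prop}

We first magnify a cell. Take any sequence $\eps_i\to0$. For each $i$, take $R$ so large that all previous errors are $\delta^{o(1)}$, where $\delta=R^{-\eps_i}$. In this section $\lea$ and uniformity refer to $\delta$.

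Condition on any value of $\cP(c,a,b)$. Rescale $x$ affinely to $y\in[0,1)^n$, and $\omega$ to $\zeta\in[0,1)^{n-1}$. Round both to the $\delta$-grid. Let $m$ and $\nu$ be their laws, and let $Y_\zeta$ be the set of values of $y$ that occur together with $\zeta$. Put $\hat\zeta=(\zeta,1)$ and $\pi_\zeta y=y'-y_n\zeta$. Uniformity and Lemma~\ref{lem:diff} give the following for $\delta\le\rho\le1$.
\begin{enumerate}
\item[(L1)] Balls of radius $\rho$ have $m$-measure $\lea\rho^{n-t-v}$, and $\lea\rho^{-(n-t-v)}$ of them cover the support of $m$.
\item[(L2)] $m(Y_\zeta)\gea1$ for every value of $\zeta$.
\item[(L3)] The set $\pi_\zeta Y_\zeta$ is covered by $\lea\rho^{-(n-1-t)}$ balls of radius $\rho$. Its part in any such ball is covered by $\lea(\rho/\delta)^{n-1-t}$ balls of radius $\delta$.
\item[(L4)] $\nu(W(\rho))\lea\rho^{h_k}$ for every $k$-plane $W$.
\end{enumerate}
For (L2), note that $\cH$ is linear to first order. So fixing $\zeta$ does not reduce the exponent of the number of values of $y$.

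For uniform variables, let $\sH_r(X\mid Z)$ be the limit of the conditional entropy of $X$ at resolution $\delta^r$, divided by $\log(1/\delta)$. Put
\[
\dim(X\mid Z)=\inf_{0<r\le1}\sH_r(X\mid Z)/r .
\]
Variables are \emph{nearly independent} if their joint law is $\lea$ a product of probability measures. Their mutual information is then $o(\log(1/\delta))$.

We use the following theorem \cite[Theorem 4.1]{RW}. A $(\rho,s,C)$-set is a $\rho$-discretized set with at most a fraction $Cr^s$ of its elements in any ball of radius $r\ge\rho$. Given $s_1\in(0,2]$, $s_2\in(0,1]$ and $\eps>0$, there is $\eta>0$ such that the following holds for small $\rho$. Suppose that each square in a $(\rho,s_1,\rho^{-\eta})$-set in the unit square meets a $(\rho,s_2,\rho^{-\eta})$-set of $\sim M$ dyadic $\rho$-tubes. Then the total number of tubes is
\[
\gtrsim\rho^{-\min\{s_1,(s_1+s_2)/2,1\}+\eps}M .
\]

\begin{lemma}\label{lem:RW}
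Let $w,w'$ be nearly independent. Let $p(w)$ be a point in a bounded part of the plane, and let $\ell(w,w')$ be a line through it. Suppose that all tuples formed from $w$, $w'$ and the discretizations of $p$ and $\ell$ are uniform. If $\dim p$ and $\dim(\ell\mid w)$ are positive, then
\[
\dim(\ell\mid w')\ge\min\big\{\dim p,\ \tfrac12(\dim p+\dim(\ell\mid w)),\ 1\big\}.
\]
\end{lemma}

\begin{proof}
Let $\rho=\delta^r$. Choose one value of $w$ for each $\rho$-square that occurs, and use the tubes that occur with it. The theorem shows that $\sH_r(\ell)-\sH_r(\ell\mid w)$ is at least $r$ times the stated minimum. This difference is the mutual information of $w$ and the tube. By near independence, it is at most their mutual information given $w'$. That is at most $\sH_r(\ell\mid w')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
Start from the product law $m\times\nu^{j_0}$ of $(y,\zeta_1,\dots,\zeta_{j_0})$, with $j_0=1,2,n-1$ for (i), (ii), (iv). The event that $y\in Y_{\zeta_i}$ for all $i$ has probability $\gea1$, by (L2) and Jensen's inequality. Let $V_j$ be the span of $\hat\zeta_1,\dots,\hat\zeta_j$, and let $\pi_j$ be the orthogonal projection with kernel $V_j$. By (L4) and the hypothesis in each case, we may also require $\dist(\hat\zeta_j,V_{j-1})\gea1$ for each $j$.

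Condition on this event. Then uniformize the variables that appear below, on a slowly growing grid of resolutions. The variables $y,\zeta_1,\dots,\zeta_{j_0}$ remain nearly independent. Write $\vec\zeta$ for the tuple of the $\zeta_i$, and work at resolution $\delta^r$.

By (L1) and (L3), the entropy of $y$ given $\pi_{\zeta_j}y$ and $\vec\zeta$ is at least $(1-v)r$. By transversality, $\pi_{j-1}y$ and $\pi_{\zeta_j}y$ determine $y$. Also $\pi_{\zeta_j}y$ determines $\pi_jy$. Therefore
\begin{equation}\label{eq:fiber}
\sH_r(\pi_jy\mid\vec\zeta)\le\sH_r(\pi_{j-1}y\mid\vec\zeta)-(1-v)r,\qquad \sH_r(y\mid\vec\zeta)=(n-t-v)r .
\end{equation}

We also need Kaufman's argument \cite{Kau}. Suppose that, for all unit vectors $e$ and $\rho\ge\delta$, we have $\mathbb P(\dist(e,V_j)\le\rho)\lea\delta^{-\eps}\rho^{s_0}$. By (L1), the probability that two conditionally independent copies of $y$ satisfy $|\pi_j(y-\tilde y)|\les\delta$ is $\lea\delta^{\min(s_0,n-t-v)-\eps}$. Hence
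\begin{equation}\label{eq:Kaufman}
\sH_1(\pi_jy\mid\vec\zeta)\ge\min(s_0,n-t-v)-\eps .
\end{equation}

(i) Take $j=1$, $s_0=h_0$ and $\eps=0$. Compare \eqref{eq:fiber} and \eqref{eq:Kaufman}, using $v<1$.

(ii) We first show, in the spirit of \cite{Or}, that heavy tubes are rare. Let $X$ be the X-ray transform in $\R^{n-1}$. The Littlewood--Paley pieces of $\nu$ at frequency $\lambda\le1/\delta$ satisfy
\[
\|X\nu^\lambda\|_2^2\les\lambda^{-1}\|\nu^\lambda\|_2^2\lea\lambda^{n-2-h_0},\qquad \|X\nu^\lambda\|_\infty\les\lambda^{n-1}.
\]
So for some $c_1>0$, the X-ray transform of $\nu$ smoothed at scale $\rho\ge\delta$ has $L^{2+c_1}$ norm $\lea1$. Call a $\rho$-tube $T$ heavy if $\nu(T)>\delta^{-\eps}\rho^{n-2}$. Then $\sum\nu(T)^2\lea\delta^{c_1\eps}$, where the sum is over essentially distinct heavy tubes. Before uniformizing, we may thus discard the pairs $(\zeta_1,\zeta_2)$ lying in a heavy tube of any dyadic width.

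Fix $e$ and $\zeta_1$, and let $r_1=\dist(e,V_1)$. The remaining $\zeta_2$ with $\dist(e,V_2)\le\rho$ lie in one tube of width $O(\rho/r_1)$ through $\zeta_1$. So they have measure $\lea\delta^{-\eps}(\rho/r_1)^{n-2}$. Averaging in $\zeta_1$ and using $h_0>n-2$, we get \eqref{eq:Kaufman} with $j=2$ and $s_0=n-2$. On the other hand, \eqref{eq:fiber} gives $\sH_1(\pi_2y\mid\vec\zeta)\le n-2-t+v$. Let $\eps\to0$ and use $v<1$.

(iii) This is a high--low argument, as in \cite{GSW}. Let $W$ be a hyperplane in $\R^{n-1}$ with direction space $W_0$, and let $\Omega=W(\delta)$. For each $\zeta$, sum smooth bumps over the $\delta$-tubes given by (L3). This yields $g_\zeta\ge0$, with $g_\zeta\ge1$ on $Y_\zeta$ and $\|g_\zeta\|_2^2\lea\delta^t$, whose Fourier transform is supported where $|\eta|\les1/\delta$ and $|\eta\cdot\hat\zeta|\les1$.

Split $g_\zeta$ smoothly according to whether $|P_{W_0}\eta'|\le\delta^{\eps-1}$. The low part is an average over discs of dimension $n-2$ and radius $\delta^{1-\eps}$. By (L3) it is $\lea\delta^{\eps(t-1)}$ pointwise, which is negligible beside (L2).

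For a high frequency $\eta$, the $\zeta\in\Omega$ with $|\eta\cdot\hat\zeta|\les1$ lie within $O(\delta^{1-\eps})$ of an $(n-3)$-plane. By (L4), Cauchy--Schwarz and Plancherel,
\[
\Big\|\int_\Omega g_\zeta^{\rm high}\,d\nu(\zeta)\Big\|_2^2\lea\delta^{(1-\eps)h_{n-3}}\,\nu(\Omega)\,\delta^t .
\]
The pairing of this function with $m$ is $\gea\nu(\Omega)$. After smoothing at scale $\delta$, the measure $m$ has squared $L^2$ norm $\lea\delta^{-t-v}$. Hence $\nu(\Omega)\lea\delta^{(1-\eps)h_{n-3}-v}$. The sequence $\eps_i$, the cells and the hyperplanes were arbitrary, so (iii) follows on letting $\eps\to0$.

(iv) Fix $\zeta_1,\dots,\zeta_{n-3}$. Then $\hat\zeta_{n-2}$ and $\hat\zeta_{n-1}$ define two points in the projective plane of $\R^n/V_{n-3}$. We may assume that they lie in one bounded affine chart. By (L4), each has dimension at least $h_{n-3}$. Let $\ell$ be the line joining them, and put
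\[
s_1=\dim(\ell\mid\zeta_{n-2}),\qquad s_2=\dim(\ell\mid\zeta_{n-1}).
\]
Both are at least $h_{n-2}>0$, again by (L4). Lemma~\ref{lem:RW} gives $s_2\ge\min\{h_{n-3},\frac12(h_{n-3}+s_1),1\}$, and symmetrically for $s_1$. So
\[
s_1,s_2\ge\min(h_{n-3},1)>v .
\]
This is the bootstrapping argument for radial projections of Orponen, Shmerkin and Wang \cite{OSW}.

Now fix $\zeta_{n-2}$ as well. Let $p=\pi_{n-2}y$, a point in a plane, and let $z=\dim p$. Let $\ell'$ be the line through $p$ with direction $\pi_{n-2}\hat\zeta_{n-1}$. By near independence, $\dim(\ell'\mid y)=s_1$. By \eqref{eq:fiber},
\[
0\le\dim(\ell'\mid\zeta_{n-1})\le z-(1-v),\qquad z\le n-t-v-(n-2)(1-v).
\]
Lemma~\ref{lem:RW} gives $z-(1-v)\ge\min\{z,\frac12(z+s_1),1\}$. Since $v<1$ and $s_1>v$, this forces $z\ge2-v$. Hence $t\le(n-2)v$.
\end{proof}

\section{Comparison of scales}\label{sec:scales}

What remains of Theorem~\ref{thm:restr} is a problem about real functions. For $b<\frac12$, put
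\[
e(b)=\big(\tau(b)-(n-3)l(2b)\big)_+,\qquad c_b=\inf\{c\in(b,1-b):h_{n-2}(c,b)>0\},
\]
with $c_b=1$ if the set is empty. By \eqref{eq:hk}, for almost every $b$ we have $h_0\ge\tau(b)$ and $h_{n-3}\ge e(b)$, and $c_b=b$ if $\tau(b)>(n-2)l(2b)$. Proposition~\ref{prop:proj} and Lemma~\ref{lem:tau} now give $\tau\le n-1$, together with the following for almost every $0<b<c<1-b$ and $v=v(c,c+b)$:
\begin{align}
v<\min(1,e(b))&\implies\begin{cases}\tau(c)\le1,&c<c_b,\\ \tau(c)\le(n-2)v,&c>c_b,\end{cases}\label{eq:B}\\
v<1&\implies\tau(b)+\tau(c)\le n-1,\label{eq:C}\\
v<1,\ \tau(b)>n-2&\implies\tau(c)\le v.\label{eq:D}
\end{align}
Recall that $v\le l(c+b)$. Infima of sets below are essential infima. We repeatedly pass from generic translates to a limiting translate, using continuity of translation in $L^1$.

Let $b_0=\inf\{b<\frac12:\tau(b)>n-2\}$, with $b_0=\frac12$ if this set is null.

\begin{lemma}\label{lem:e}
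For almost every $b<b_0$ we have $e(b)\le\min(1,l(2b))$.
\end{lemma}

\begin{proof}
Since $\tau(b)\le n-2$, it suffices to show $\tau(b)\le(n-2)l(2b)$. Otherwise, for some $\lambda<1$, the set
\[
Z=\{b:l(2b)<\lambda<\tau(b)/(n-2)\}
\]
has positive measure. Near a density point, there is a positive measure of pairs $b<c$ with $b$, $c$ and $\frac{b+c}2$ all in $Z$. For these, $v<\lambda<e(b)$ and $c_b=b$. So \eqref{eq:B} gives $\tau(c)<(n-2)\lambda$, a contradiction.
\end{proof}

Set $\vartheta=\min\{\kappa-1,\frac\kappa{n-1}\}$, so that $\kappa-\vartheta\ge\max(1,(n-2)\vartheta)$.

\begin{lemma}\label{lem:path}
For some $b_1\in[0,b_0]$,
\begin{equation}\label{eq:path}
\kappa(1-b_0)+\int_0^{b_1}e+\vartheta(b_0-b_1)\le L(1)+\int_0^{1-b_0}\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $c_*$ be the largest minimizer of $\int_{1-b_0}^c(\tau-\kappa+\vartheta)$ on $[1-b_0,1]$. Put $X=1-c_*$, $\tau_*(x)=\tau(c_*+x)$ and $v_*(x)=v(c_*,c_*+x)$. Then
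\[
\int_{1-b_0}^{c_*}(\kappa-\tau)\ge\vartheta(b_0-X),\qquad \int_0^x\tau_*>(\kappa-\vartheta)x\quad(0<x\le X).
\]
By \eqref{eq:A} at $c_*$, it suffices to find $b_1\le X$ with
\begin{equation}\label{eq:goal}
\int_0^Xv_*\ge\int_0^{b_1}e+\frac1{n-2}\int_0^{X-b_1}\tau_* .
\end{equation}
Put $x_b=c_b-c_*$. Since $v$ decreases in $c$ and $e\le1$, \eqref{eq:B} shows for almost every $(b,x)$ with $b+x<X$ that
\begin{equation}\label{eq:Bstar}
v_*(b+x)<e(b)\implies\begin{cases}\tau_*(x)\le1,&x<x_b,\\ \tau_*(x)\le(n-2)v_*(b+x),&x>x_b.\end{cases}
\end{equation}
This remains true if $e$ is decreased. By approximation from below, we may assume that $e$ takes finitely many values.

For $\lambda\ge\frac1{n-2}$, let $x(\lambda)=\inf\{x:\tau_*(x)>(n-2)\lambda\}$, or $X$ if the set is null. Note that $x(\frac1{n-2})=0$. We build a staircase path in the $(b,x)$-plane, starting at the origin with $\lambda=\frac1{n-2}$.

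On the line $x=x(\lambda)$, increase $b$ until it reaches the infimum $b'$ of the later values with
\begin{equation}\label{eq:block}
e(b)>\lambda\quad\text{and}\quad x_b\le x(\lambda).
\end{equation}
On this segment $v_*(b+x)\ge e(b)$ almost everywhere. To see this, apply \eqref{eq:Bstar} at generic points $x\downarrow x(\lambda)$ with $\tau_*(x)>(n-2)\lambda$.

Next choose generic points $b\downarrow b'$ that satisfy \eqref{eq:block} and have a common value $e(b)=\lambda'$. Keeping $b=b'$, increase $x$ to $x(\lambda')$. On this segment $\tau_*\le(n-2)\lambda'$, so \eqref{eq:Bstar} gives $v_*(b'+x)\ge\tau_*(x)/(n-2)$ almost everywhere.

Repeat with $\lambda'$ in place of $\lambda$, and stop as soon as $b+x=X$. This happens after finitely many steps, at a point $(b_1,X-b_1)$. Integrating $v_*$ along the path gives \eqref{eq:goal}.
\end{proof}

For the scales beyond $b_0$ we use Macbeath's continuous version of Mann's theorem \cite{Mac}, see also \cite{Na}. Let $B,C\subset(0,\infty)$ be measurable with infimum $0$, and let $\gamma'\le1$. If $|B\cap[0,x]|+|C\cap[0,x]|\ge\gamma'x$ for all $x\le X$, then $(B+C)\cap[0,X]$ has inner measure at least $\gamma'X$.

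\begin{lemma}\label{lem:Mann}
Let $b'<\frac12$, and let $B,C\subset(b',1-b')$ both have infimum $b'$. Suppose $\tau(b)+\tau(c)>n-1$ on $B\times C$. Then $|B|+|C|\le\gamma(1-2b')$.
\end{lemma}

\begin{proof}
Translate $B$ and $C$ by $-b'$. Let $A=\{l\ge1\}-2b'$ and $X=1-2b'$. By \eqref{eq:terminal}, $|A\cap[x,X]|\le\gamma(X-x)$ for $0\le x\le X$. By \eqref{eq:C}, almost every sum $b+c<X$ lies in $A$. Replace $B$ and $C$ by their sets of density points. Then $B$, $C$ and $(B+C)\cap[0,X]$ lie in $A$ up to null sets.

Fix $\gamma'\in(\gamma,1)$. For $0<\eps<\gamma'$, let $b(\eps)$ minimize $|B\cap[0,b]|-\eps b$ on $[0,X]$, and define $c(\eps)$ likewise for $C$. The minimum is $0$ at $\eps=0$, and it is $|B|-\gamma'X$ at $\eps=\gamma'$, because $B\subset A$. Its derivative in $\eps$ is $-b(\eps)$ almost everywhere. So
\[
\int_0^{\gamma'}b(\eps)\,d\eps=\gamma'X-|B|,\qquad \int_0^{\gamma'}c(\eps)\,d\eps=\gamma'X-|C| .
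\]
Suppose that $x=b(\eps)+c(\gamma'-\eps)<X$. Macbeath's theorem applies to the parts of $B$ and $C$ to the right of these two points. It gives $|A\cap[x,X]|\ge\gamma'(X-x)$, which is false. Hence $b(\eps)+c(\gamma'-\eps)\ge X$. Integrate in $\eps$ and let $\gamma'\downarrow\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restr}]
Suppose first that $n\ge4$ or $b_0=\frac12$. We claim that
\begin{equation}\label{eq:middle}
\int_{b_0}^{1-b_0}\tau\le(n-3)\big(L(1)-L(2b_0)\big)+\gamma(1-2b_0).
\end{equation}
This is trivial if $b_0=\frac12$. Otherwise apply \eqref{eq:D} at generic points $b\downarrow b_0$ with $\tau(b)>n-2$. We get $\min(\tau(c),1)\le l(c+b_0)$ for almost every $c\in(b_0,1-b_0)$. As $n\ge4$, it follows that
\[
\tau(c)\le(n-3)l(c+b_0)+\mathbf 1_{\{\tau>1\}}(c)+\mathbf 1_{\{\tau>n-2\}}(c).
\]
Lemma~\ref{lem:Mann} applies to these two level sets and proves \eqref{eq:middle}.

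Lemma~\ref{lem:e} gives
\[
\int_0^{b_0}\tau\le\tfrac{n-3}2L(2b_0)+\int_0^{b_1}e+\tfrac12\big(L(2b_0)-L(2b_1)\big).
\]
Insert both bounds in \eqref{eq:path}, and then use \eqref{eq:terminal}:
\begin{align*}
\kappa(1-b_0)+\vartheta(b_0-b_1)&\le\tfrac{n-1}2L(1)+\tfrac{n-4}2\big(L(1)-L(2b_0)\big)\\
&\qquad+\tfrac12\big(L(1)-L(2b_1)\big)+\gamma(1-2b_0)\\
&\le(n-1)\gamma(1-b_0)+\gamma(b_0-b_1).
\end{align*}
By \eqref{eq:gamma}, $\kappa>(n-1)\gamma$ and $\kappa+\vartheta>n\gamma$. Since $0\le b_0-b_1\le1-b_0$, this is a contradiction.

Now let $n=3$ and $b_0<\frac12$. By \eqref{eq:terminal}, there are generic points $a\uparrow1$ with $l(a)<1$. So \eqref{eq:C} gives $\tau(c)+\tau(1-c)\le2$ almost everywhere. On the other hand, \eqref{eq:A} at $c=1$ gives $\int_0^1\tau\ge\kappa-\gamma=1$. Hence $\tau(c)+\tau(1-c)=2$ almost everywhere.

Choose $\lambda\in(1,2)$ such that $\{\tau=\lambda\}$ is null and $b'=\inf\{\tau>\lambda\}$ is less than $\frac12$. By the symmetry just proved, the parts of $\{\tau>\lambda\}$ and $\{\tau>2-\lambda\}$ in $(b',1-b')$ have measures adding up to $1-2b'$. This contradicts Lemma~\ref{lem:Mann}.
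\end{proof}

\section{High energy estimates}\label{sec:high}

Assume the hypotheses of Theorem~\ref{thm:main}. A compactly supported measure of dimension $\alpha$ also has every smaller dimension. So we may suppose $1<\kappa<\frac{n-1}{n-2}$. In this range both fractions in Theorem~\ref{thm:restr} exceed $\kappa-1$, and \eqref{eq:restr} holds with some $\beta>n-2$. Thus the operators
\[
\mathcal E_\lambda:L^2(S^{n-1})\to L^2(\mu),\qquad \mathcal E_\lambda f(x)=\int_{S^{n-1}}e^{i\lambda x\cdot\omega}f(\omega)\,d\omega,
\]
satisfy, for some $0<\eps<\frac12$,
\begin{equation}\label{eq:E}
\|\mathcal E_\lambda\|^2+\|\partial_\lambda\mathcal E_\lambda\|^2\les\langle\lambda\rangle^{2-n-2\eps}.
\end{equation}
The derivative only introduces the bounded factors $x_j$ and $\omega_j$.

\begin{proof}[Proof of Theorem~\ref{thm:res}]
As in \cite[Section 4]{EGG}, we use polar coordinates:
\[
M(\lambda)=(2\pi)^{-n}\int_0^\infty\frac{s^{n-1}\mathcal E_s\mathcal E_s^*}{s^2-\lambda^2-i0}\,ds .
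\]
By \eqref{eq:E}, the numerator and its derivative are $O(\langle s\rangle^{1-2\eps})$. For $\lambda\ge2$, use the derivative bound on $|s-\lambda|\le1$ and the size bound elsewhere. This gives $\|M(\lambda)\|\les\lambda^{-2\eps}\log\lambda$. Since $R_0^+(\lambda^2)\mu=M(\lambda)S$, the first estimate follows.

In particular, $B(\lambda)^{-1}$ exists and is bounded for large $\lambda$. The second estimate follows from \eqref{eq:N} and Lemma~\ref{lem:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Plancherel's theorem in $t$, bounds on the spectral densities $\im M$ and $\im N$ give \eqref{eq:freedecay} and \eqref{eq:decay}, as in \cite{Ka}. Moreover, if $\widehat f$ is supported where $|\xi|\sim\lambda\ge1$, the constant in \eqref{eq:freedecay} is $O(\lambda^{-\eps})$.

Let $q=\frac{2n}{n-2}$. For $f\in H^1$, the function $u=e^{-itH}P_{ac}f$ satisfies
\[
u(t)=e^{it\Delta}u(0)-i\int_0^te^{i(t-s)\Delta}\Gamma^*S\Gamma u(s)\,ds .
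\]
In view of \eqref{eq:decay} and time reversal, the endpoint case of \eqref{eq:Str} follows from
\begin{equation}\label{eq:retarded}
\Big\|\int_{s<t}e^{i(t-s)\Delta}\Gamma^*G(s)\,ds\Big\|_{L^2_tL^q_x}\les\|G\|_{L^2_tL^2(\mu)}.
\end{equation}
The other pairs then follow by interpolation with conservation of the $L^2$ norm.

After a smooth cutoff to bounded frequencies, $\Gamma^*$ maps $L^2(\mu)$ to $L^{q'}$. So the low-frequency part of \eqref{eq:retarded} follows from the inhomogeneous endpoint estimate of \cite{KT}.

Decompose the rest into smooth multipliers $P$, boundedly many for each large dyadic $\lambda$. Each is supported where $|\xi|\sim\lambda$ and $\xi\cdot e\gtrsim\lambda$, for some unit vector $e$. For a function $m(t)$, put
\[
T_mG(t)=\int m(t-s)\,e^{i(t-s)\Delta}P\Gamma^*G(s)\,ds ,
\]
and consider it as an operator between the spaces in \eqref{eq:retarded}.

The dual of the frequency-localized form of \eqref{eq:freedecay}, together with \eqref{eq:free}, gives $\|T_1\|\les\lambda^{-\eps}$. Modulation in time preserves both norms, so $\|T_m\|\les\lambda^{-\eps}\|\widehat m\|_1$. Bernstein's inequality gives $\|T_m\|\les\lambda^C\|m\|_1$. Let $m$ be the indicator of $[0,1]$ or $[-1,1]$. Mollifying it at scale $\lambda^{-C-1}$ and combining the two bounds, we get $\|T_m\|\les\lambda^{-\eps}\log\lambda$.

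Now write
\[
\mathbf 1_{\{t>0\}}=\mathbf 1_{\{x\cdot e>0\}}\big(1-\mathbf 1_{[-1,1]}(t)\big)+\mathbf 1_{[0,1]}(t)+r(t,x).
\]
Multiplication by $\mathbf 1_{\{x\cdot e>0\}}$ is bounded on $L^q$. So the first two terms contribute $O(\lambda^{-\eps}\log\lambda)$.

The remainder $r$ is supported where $|t|>1$ and $t\,x\cdot e\le0$. There
\[
|x-y-2t\xi|\gtrsim\lambda|t|+|x|
\]
for all $y$ in the support of $\mu$ and $\xi$ in the support of $P$. By nonstationary phase, the corresponding kernel is $O_N((\lambda|t|+|x|)^{-N})$ for every $N$. It therefore contributes $O(\lambda^{-1})$. Summing over dyadic $\lambda$ proves \eqref{eq:retarded}.
\end{proof}

\end{document}
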